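\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\PG}{\mathrm{PG}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
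\numberwithin{table}{section}

\begin{document}
\title{On transitive $m$-ovoids of finite classical polar spaces\\ without the irreducibility hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Li and Tao classified the $m$-ovoids of finite classical polar spaces that have an irreducible transitive group, up to some cases in $W(3,q)$ and $W(5,q)$. We settle those cases, add an infinite family to their list, and treat reducible groups in all ranks. For $q>64$ this gives an explicit list of the transitive $m$-ovoids in every classical polar space of rank at least two other than $Q^+(3,q)$ and $Q^+(4j+1,q)$. In the latter spaces there is one more family, which we reduce to a condition on lines of $\PG(3,q)$. For $q\le 64$ a finite number of further cases remain.
\end{abstract}

\section{Introduction}

Many of the best known objects in finite polar spaces are orbits of collineation groups, and it is a classical problem to decide how far transitivity characterizes them. Kleidman determined the $2$-transitive ovoids. Bamberg and Penttila \cite{BP09} extended this to insoluble transitive groups, and Feng and Li \cite{FL} found all transitive ovoids of Hermitian spaces.

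This paper concerns $m$-ovoids, the point sets that have exactly $m$ points in every generator. See \cite{BKLP,BLP} for their basic theory and \cite{Zou} for recent work on their existence. Feng, Li and Tao \cite{FLT} classified the $m$-ovoids with a transitive group that is irreducible on the ambient space. They left undecided the subgroups of $\GamL_1(q^4)$ acting on $W(3,q)$, and two parameter sets in $W(5,2^8)$ and $W(5,2^9)$. They also asked for a classification with reducible groups. Feng and Xiang \cite{FX} have since treated the groups, reducible or not, that have only two orbits on points.

We settle the undecided symplectic cases for every $q$ in Theorem \ref{thm:W}. Theorems \ref{thm:Q}--\ref{thm:Qplus} deal with reducible groups. Remark \ref{rem:scope} states exactly what they leave open.

As in \cite{FLT}, the group theory comes from \cite{BP08,GPPS}, and the extension field case is expressed through Kloosterman sums. Estimates of these sums do not suffice in small degree. There we use congruences, a parity argument on conics and, for $Q^+(7,q)$, Deligne's theorem. Our arguments use no computer searches.

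Section \ref{sec:pre} collects the tools, and Section \ref{sec:main} gives the examples and the theorems. Section \ref{sec:ext} contains the criteria and bounds for groups of extension field type. The symplectic theorem is proved in Section \ref{sec:I} and the others in Section \ref{sec:II}. Section \ref{sec:end} lists the remaining problems.

\section{Preliminaries}\label{sec:pre}

Throughout, $q=p^f$ with $p$ prime, and $n\ge2$. We write $\la x\ra$ for the $\F_q$-span of $x$, and $\PP(Y)$ for the set of points of an $\F_q$-space $Y$. The group of $r$-th roots of unity is $C_r$. The symbol $[\,\cdot\,]$ is $1$ or $0$ according to the truth of the enclosed statement. We put $F=\F_{q^b}$ and $\Tr=\Tr_{q^b/q}$, where $b$ divides $n$. The canonical additive characters of $\F_q$ and $F$ are $\psi$ and $\psi_F$. A \emph{Galois orbit} is an orbit of some group of field automorphisms.

\subsection{$m$-ovoids}

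Apart from $Q^+(3,q)$, each classical polar space $\cP$ of rank at least two is one of
\[
W(2n-1,q),\quad Q^-(2n-1,q),\quad H(n-1,q^2),\quad Q(2n,q),\quad H(n,q^2),\quad Q^+(2n+1,q),
\]
with $n$ odd in the Hermitian cases. For $q$ even we identify $Q(2n,q)$ with $W(2n-1,q)$. Our $m$-ovoids are nonempty, but may consist of all points. An $m$-ovoid has $m(q^n+1)$ points. By \cite{BKLP}, a set $\cM$ of this size is an $m$-ovoid if and only if
\begin{equation}\label{eq:perp}
|P^\perp\cap\cM|=m(q^j+1)-q^j[P\in\cM]\qquad\text{for all }P\in\cP,
\end{equation}
where $j=n-2$ in the Hermitian cases and $j=n-1$ otherwise. In the other cases, let $B$ be the bilinear form and $D$ the set of nonzero vectors in the points of $\cM$. Then \eqref{eq:perp} is equivalent to
\begin{equation}\label{eq:char}
\sum_{x\in D}\psi(B(a,x))=m(q-1)-q^n[a\in D]\qquad\text{for all }\la a\ra\in\cP.
\end{equation}

Consider a section $Q^-(2n-1,q)$ or $Q(2n,q)$ of $Q^+(2n+1,q)$, or a section $H(n-1,q^2)$ of $H(n,q^2)$. Its generators are its intersections with the generators of the whole space. So a subset of the section is an $m$-ovoid of the section if and only if it is one of the whole space. Also, a subset of $H(n,q^2)$ is an $m$-ovoid if and only if its field reduction is an $m(q+1)$-ovoid of $Q^+(2n+1,q)$. This follows from \eqref{eq:perp}; see \cite{Kelly}.

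\begin{lemma}\label{lem:avg}
Let $\cM$ be an $m$-ovoid and $I$ a group of automorphisms of $\cP$. Suppose that a transitive group of $\cM$ permutes the $I$-orbits meeting $\cM$. Then the union of these orbits is an $m'$-ovoid for some $m'$.
\end{lemma}
\begin{proof}
The ratio $|\cM\cap O|/|O|$ is the same for all these orbits $O$. So the sum of the characteristic functions of the sets $\cM^g$, $g\in I$, is a multiple of the characteristic function of their union.
\end{proof}

\begin{lemma}\label{lem:line}
Let $T$ be a nonempty point set of $\PG(d,q)$, $d\ge2$. Suppose that the number of points of $T$ off each hyperplane is divisible by $p$. Then $|T|\ge q+1$, with equality only if $T$ is a line.
\end{lemma}
\begin{proof}
A set meeting all hyperplanes has at least $q+1$ points, with equality only for lines \cite{BB}. If $|T|\le q+1$ and $T$ is not a line, then some hyperplane misses $T$. The same fact in the quotient at a point of $T$ gives a hyperplane meeting $T$ once. So $p$ divides both $|T|$ and $|T|-1$, which is impossible.
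\end{proof}

\subsection{Primitive divisors}

Let $\Phi$ be the largest divisor of $p^{2nf}-1$ that is coprime to $p^i-1$ for all $0<i<2nf$. It divides $q^n+1$, and its prime factors are $1$ modulo $2nf$. So it divides the order of the linear part of any group that is transitive on an $m$-ovoid. We have $\Phi>1$ unless $q^n=8$. In the first three spaces listed above, an element of prime order dividing $\Phi$ is irreducible. Hence only the last three spaces have to be considered for reducible groups. Put
\[
\cE=\{2^2,2^3,2^4,2^5,2^6,2^9,2^{10},\ 3^2,3^3,3^9,\ 5^3,\ 17^3\}.
\]

\begin{thm}[{\cite[Theorem 3.1]{BP08}}]\label{thm:BP}
Suppose that $q^n\notin\cE$. Let $G\le\GL_d(q)$ be an irreducible group of similarities of a nondegenerate alternating or quadratic form, and suppose that $\Phi$ divides $|G|$.
\begin{enumerate}
\item[(1)] If $d=2n$, then either $G\le\GamL_1(q^{2n})$, or $n=kb$ and $G^{(\infty)}$ is one of the following groups on its natural module:
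\[
\Omega^-_{2k}(q^b)\ (k\ge2),\quad \SU_k(q^b)\ (k\ge3\text{ odd}),\quad \Sp_{2k}(q^b),\quad G_2(q^b)\ (k=3),\quad \Sz(q^b)\ (k=2).
\]
The last two require $q$ even, and the last three require an alternating form.
\item[(2)] If $d=2n+1$ and $q$ is odd, then either $G^{(\infty)}=\Omega_{2n+1}(q)$, or $n=3$ and $G^{(\infty)}$ is $G_2(q)$, $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)$. The last two require $p=3$.
\end{enumerate}
\end{thm}

This is the cited theorem iterated along its extension field case, with Dickson's list in dimension two. In its other cases $\Phi$ divides $(2nf+1)(4nf+1)$, which happens only for $q^n\in\cE$; see \cite{GLNP}.

\begin{lemma}\label{lem:struct}
Suppose that $q^n\notin\cE$. Let $(E,Q)$ be an elliptic space of dimension $2n$, and $H$ a group of semisimilarities of order divisible by $\Phi$. Let $g\in H$ have prime order dividing $\Phi$. Then $H$ normalizes a subfield $F=\F_{q^b}$ of $\F_q[g]$, with $b\mid n$, such that the following hold.
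\begin{enumerate}
\item[(1)] $Q=\Tr\circ Q'$ for an elliptic $F$-quadratic form $Q'$.
\item[(2)] If a semisimilarity $\gamma$ with multiplier $\mu$ induces $\sigma$ on $F$, then $Q'(w^\gamma)=\mu Q'(w)^\sigma$.
\item[(3)] Either $b=n$, or $H^{(\infty)}$ is transitive on $\{w:Q'(w)=t\}$ for each $t\in F^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $E$ with $\F_q[g]=\F_{q^{2n}}$. Invariance under $g$ forces $Q(w)=\Tr_{q^n/q}(cw^{q^n+1})$ for some $c\in\F_{q^n}^*$. So (1) holds for each $b\mid n$, with $Q'(w)=\Tr_{q^n/q^b}(cw^{q^n+1})$. An $F$-quadratic form is determined by its trace, because the squares span $F$. This gives (2).

Apply Theorem \ref{thm:BP} to $G=H\cap\GL(E)$. If $G\le\GamL_1(q^{2n})$, then $\la g\ra$ is characteristic in $G$, and we take $b=n$. Otherwise $H^{(\infty)}$ is $\Omega^-_{2k}(q^b)$ or $\SU_k(q^b)$. It contains $g$, since the relevant Sylow subgroup of $\GL(E)$ is cyclic. Its centralizer in $\mathrm{End}(E)$ is a subfield of $\F_q[g]$ that contains $F$ and is normalized by $H$. By (2), $Q'$ is a multiple of the natural invariant form. Now (3) follows from \cite[Lemma 2.10.5]{KL}.
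\end{proof}

\subsection{Kloosterman sums}

Put $K(x)=\sum_{y\in F^*}\psi_F(y+x/y)$, and let $K_q$ be the same sum for $\F_q$. We use the standard facts $K(0)=-1$, $|K(x)|\le2q^{b/2}$ and $\sum_{c\ne0}K_q(c)^2=q^2-q-1$; see \cite[Chapter 5]{LN}.

Let $Q'$ be an elliptic $F$-quadratic form, with polar form $B'$, on a space of order $q^{2n}$. Then $\sum_w\psi_F(yQ'(w))=-q^n$ for $y\in F^*$. Completing the square as in \cite[Section 4.2]{FLT}, we get
\begin{equation}\label{eq:sphere}
\sum_{Q'(w)=t}\psi_F(B'(a,w))=q^{2n-b}[a=0]-q^{n-b}K(tQ'(a))\qquad(t\in F^*).
\end{equation}
In particular, $Q'$ takes each nonzero value $q^{n-b}(q^n+1)$ times.

\section{The main results}\label{sec:main}

We begin with two models and the examples that they carry. The claims in the examples are proved in Sections \ref{sec:ext} and \ref{sec:I}.

\medskip\noindent\textbf{The symplectic model.}
Let $n=kb$ with $k$ odd, and put $F^-=\{s\in\F_{q^{2b}}:s^{q^b}=-s\}$. Let $h$ be a nondegenerate skew-Hermitian form on $\F_{q^{2b}}^k$. Then $\Tr_{q^{2b}/q}\circ h$ defines $W(2n-1,q)$. Let $\Gamma^\#$ consist of the semilinear maps $\gamma$ with $h(x^\gamma,y^\gamma)=\mu h(x,y)^\sigma$ for some $\mu\in\F_q^*$. For $k=1$ this is $\GamL_1(q^{2n})\cap\Gamma\Sp_{2n}(q)$. For $T\subseteq\PP(F^-)$ put
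\[
\cN_T=\{\la x\ra:\ h(x,x)\ne0,\ \la h(x,x)\ra\in T\}.
\]
The group $\Gamma^\#$ induces every field automorphism, and its linear part is transitive on $\cN_T$ when $|T|=1$. So $\cN_T$ is an orbit of a subgroup of $\Gamma^\#$ if and only if $T$ is a Galois orbit.

\begin{example}\label{ex:W}
Take $b=2$. Then $\cN_T$ is a transitive $|T|q^{n-2}$-ovoid of $W(2n-1,q)$ in the following cases.
\begin{enumerate}
\item[(1)] $q$ is even, and $T$ is an orbit of $\Gal(\F_{q^2}/\F_{q_0})$ on $\PP(\F_{q^2})$ for a subfield $\F_{q_0}$ of $\F_q$.
\item[(2)] $p\equiv3\pmod4$, $f$ is even, and $T$ consists of the two elements of order $4$ in $\F_{q^4}^*/\F_q^*$.
\end{enumerate}
These sets are known to be $m$-ovoids; see \cite{BLP,CCEM} for $k=1$ and \cite[Theorem 4.20]{FLT} in general.
\end{example}

\noindent\textbf{The hyperbolic model.}
Let $n=kb$, and let $E$ be a $2k$-dimensional $F$-space with an elliptic form $Q'$. Put $U=\F_{q^2}$. On $V=U\oplus E$, the form
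\[
Q(u+w)=\Tr Q'(w)-u^{q+1}
\]
defines $Q^+(2n+1,q)$. Let $\Gamma_b$ be the group of semisimilarities that fix $U$ and $E$ and normalize $F$. Put $F_1=\{t\in F:\Tr t=1\}$. For $X\subseteq\PP(U)\times F_1$ define
\[
\cM_X=\{\la u+w\ra:\ u\ne0,\ (\la u\ra,\,Q'(w)/u^{q+1})\in X\}.
\]
The group $\Gamma_b$ induces on $\PP(U)\times F_1$ all maps $(\la u\ra,t)\mapsto(\la au^\rho\ra,t^\sigma)$, where $a\in U\setminus\{0\}$ and the automorphisms $\rho,\sigma$ agree on $\F_q$. The isometries of $Q'$ are transitive on $\cM_X$ when $|X|=1$. Hence the transitivity of $\cM_X$ under a subgroup of $\Gamma_b$ does not depend on $k$.

Call $X$ \emph{admissible} if $\cM_X$ is an $m$-ovoid; then $m=|X|q^{n-b}$. By Proposition \ref{prop:crit}, this property does not depend on $k$ either. We say that an $m$-ovoid has \emph{degree $b$} if it is disjoint from $E$, is an orbit of a subgroup of $\Gamma_b$, and, when $n>b$, is of the form $\cM_X$.

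\begin{example}[Degree one]\label{ex:1}
Let $b=1$, and let $Y\subseteq\PP(U)$ be an orbit of a subgroup of $\GamL_1(q^2)$. Then $\cM_{Y\times\{1\}}$ is a transitive $|Y|q^{n-1}$-ovoid. It is a disjoint union of parabolic sections with their common elliptic section removed.
\end{example}

\begin{example}[Degree two]\label{ex:2}
Let $n=b=2$. Under the Klein correspondence, $m$-ovoids become sets of lines of $\PG(3,q)$ covering each point $m$ times. The group $\Gamma_2$ becomes the normalizer of a Singer group in the group of collineations and correlations. The sets $\cM_X$ become the sets of lines outside the invariant regular spread that are invariant under the subgroup of order $q^2+1$. Each transitive $m$-fold cover of the latter kind gives a transitive $mq^{n-2}$-ovoid of $Q^+(2n+1,q)$ for every even $n$. The Singer orbits $X=\PP(U)\times\{t\}$ are examples, with $m=q+1$.
\end{example}

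\begin{example}[Degree three]\label{ex:3}
Let $q$ be even and $b=3$.
\begin{enumerate}
\item[(1)] If $3\mid n$, then $\cM_{\PP(U)\times\{1\}}$ is a transitive $(q+1)q^{n-3}$-ovoid of $Q^+(2n+1,q)$.
\item[(2)] If $n$ is also odd, take $Q'(w)=h'(w,w)$ for a Hermitian form $h'$ on $\F_{q^6}^{n/3}$. The set in (1) is then the field reduction of $\{\F_{q^2}(1+w):h'(w,w)=1\}$. This is a transitive $q^{n-3}$-ovoid of $H(n,q^2)$.
\item[(3)] Let $n=3$, $E=\F_{q^6}$, $Q'(w)=w^{q^3+1}$ and $N(w)=w^{1+q^2+q^4}$. For $\zeta\in C_{q+1}$, the set
\[
\cO_\zeta=\{\la(\zeta N(w),w)\ra:w\in C_{q^3+1}\}
\]
is an ovoid of $Q^+(7,q)$. If $Y$ is an orbit on $C_{q+1}$ of a group of maps $\zeta\mapsto a\zeta^{2^i}$, then $\bigcup_{\zeta\in Y}\cO_\zeta$ is a transitive $|Y|$-ovoid.
\end{enumerate}
The sets $\cO_\zeta$ are Kantor's Desarguesian ovoids \cite{Kantor}. For $n=3$, the set in (2) is the ovoid of Cossidente and Korchm\'aros \cite{CK}.
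\end{example}

Call the pair $(q,b)$ \emph{small} if
\[
b=3,\ q\in\{2,3,4,5,8,16,32,64\};\qquad\text{or }\ b=4,\ q\le27;\qquad\text{or }\ b\ge5,\ q^{(b-3)/2}<2bf.
\]
The last condition implies $q<10f$ and $b\le12$. So there are finitely many small pairs, and each has $q\le27$ or $q\in\{32,64\}$.

We can now state the theorems. Examples are understood up to equivalence, and reducibility refers to the full preimage of the group in the group of semisimilarities.

\begin{thm}\label{thm:W}
In the symplectic model with $b\ge2$, let $\cM$ be an $m$-ovoid of $W(2n-1,q)$ with a transitive group $H\le\Gamma^\#$. Suppose that $k=1$ or $\SU_k(q^b)\le H$, and that $\cM\ne\{\la x\ra:h(x,x)=0\}$. Then either
\begin{enumerate}
\item[(a)] $b=2$ and $\cM$ is in Example \ref{ex:W}; or
\item[(b)] $b\ge3$, $q$ is even and $q+1\le bf$.
\end{enumerate}
In particular, the $m$-ovoids of $W(3,q)$ with a transitive subgroup of $\GamL_1(q^4)$ are exactly those of Example \ref{ex:W} with $k=1$. No $m$-ovoid of $W(5,q)$ has a transitive subgroup of $\GamL_1(q^6)$ unless $q\in\{2,4,8\}$.
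\end{thm}

\begin{thm}\label{thm:Q}
Suppose that $q$ is odd and $q^n\notin\cE$. Let $\cM$ be an $m$-ovoid of $Q(2n,q)$ with a reducible transitive group. Then $\cM$ is a transitive $m$-ovoid of a section $Q^-(2n-1,q)$, or the complement of such a section.
\end{thm}

\begin{thm}\label{thm:H}
Suppose that $n$ is odd and $q^n\notin\cE$. Let $\cM$ be an $m$-ovoid of $H(n,q^2)$ with a reducible transitive group. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\cM$ is a transitive $m$-ovoid of a section $H(n-1,q^2)$, or the complement of such a section;
\item[(b)] $\cM$ is in Example \ref{ex:3}(2);
\item[(c)] the field reduction of $\cM$ has degree $b$, where $(q,b)$ is small.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:Qplus}
Suppose that $q^n\notin\cE$. Let $\cM$ be an $m$-ovoid of $Q^+(2n+1,q)$ with a reducible transitive group. Then one of the following holds:
\begin{enumerate}
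\item[(a)] $\cM$ is a transitive $m$-ovoid of a section $Q(2n,q)$ or $Q^-(2n-1,q)$, or the complement of a section $Q(2n,q)$;
\item[(b)] $\cM$ is in Example \ref{ex:1}, \ref{ex:3}(1) or \ref{ex:3}(3);
\item[(c)] $n$ is even and $\cM$ has degree two, as described in Example \ref{ex:2};
\item[(d)] $\cM$ has degree $b$, where $(q,b)$ is small.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\caption{The reducible cases that do not lie in a section, for $q>64$}
\begin{tabular}{llll}
\toprule
$\cP$ & $m$ & Condition & Description\\ \midrule
$Q(2n,q)$, $H(n,q^2)$ & $q^{n-1}$ & & complement of a section\\
$H(n,q^2)$ & $q^{n-3}$ & $q$ even, $3\mid n$ & Example \ref{ex:3}(2)\\
$Q^+(2n+1,q)$ & $q^n$ & & complement of a section\\
 & $|Y|q^{n-1}$ & & Example \ref{ex:1}\\
 & a multiple of $q^{n-2}$ & $n$ even & Example \ref{ex:2}\\
 & $(q+1)q^{n-3}$ & $q$ even, $3\mid n$ & Example \ref{ex:3}(1)\\
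$Q^+(7,q)$ & $|Y|$ & $q$ even & Example \ref{ex:3}(3)\\ \bottomrule
\end{tabular}
\end{table}

\begin{remark}\label{rem:scope}
\begin{enumerate}
\item[(1)] Theorem \ref{thm:W} settles case (b) of \cite[Theorem 3.20]{FLT}. It also amends case (c), which omits Example \ref{ex:W}(2) for $k\ge3$. In \cite{FLT} the group $\Gamma^\#$ is defined by a Hermitian form instead of its skew multiple, and this loses some semilinear maps when $q$ is odd. The definition in \cite{FX} agrees with ours.
\item[(2)] If $q>27$ and $q\ne32,64$, then $q^n\notin\cE$ and no pair $(q,b)$ is small. Together with \cite{FLT}, our theorems then list all transitive $m$-ovoids of the six spaces of Section \ref{sec:pre}. The list is explicit except for Theorem \ref{thm:Qplus}(c), which we describe but do not enumerate; see Section \ref{sec:end}.
\item[(3)] For the other $q$, we do not treat reducible groups when $q^n\in\cE$, and we do not list the $m$-ovoids belonging to small pairs. Both are finite problems, the second because admissibility is independent of $k$. Small pairs do give further examples. For $(q,b)=(2,3)$, the set $F_1\setminus\{1\}$ is a Galois orbit, and $\PP(U)\times(F_1\setminus\{1\})$ is admissible by Examples \ref{ex:1} and \ref{ex:3}(1).
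\end{enumerate}
\end{remark}

\section{Criteria and bounds in the extension field case}\label{sec:ext}

\subsection{The case $\cP=W(2n-1,q)$}

For nonzero $y\in F^-$, let $y^\perp$ be the hyperplane $\{\la t\ra:\Tr(ty)=0\}$ of $\PP(F^-)$.

\begin{prop}\label{prop:Wcrit}
Let $T\subseteq\PP(F^-)$ be nonempty. Then $\cN_T$ is an $m$-ovoid if and only if
\begin{equation}\label{eq:inv}
|T\cap y^\perp|=|T\cap(y^{-1})^\perp|\qquad\text{for all nonzero }y\in F^-.
\end{equation}
In that case $m=|T|q^{n-b}$. For $b=2$ the condition says that $T=T^{-1}$ in $\F_{q^4}^*/\F_q^*$.
\end{prop}
\begin{proof}
Fix a nonzero $\lambda\in F^-$. The form $Q'(x)=h(x,x)/\lambda$ is elliptic, since $k$ is odd. The alternating form is $\Tr B'(\lambda a,x)$, and $Q'(\lambda a)=-\lambda h(a,a)$. Let $\mathcal T$ be the set of nonzero vectors in the points of $T$. By \eqref{eq:sphere} we must have $m=|T|q^{n-b}$, and \eqref{eq:char} becomes
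\[
\sum_{t\in\mathcal T}K(-st)=q^b[s\in\mathcal T]-|\mathcal T|\qquad(s\in F^-).
\]
The case $s=0$ holds trivially. Put $c(y)=\sum_{t\in\mathcal T}\psi_F(ty)=q|T\cap y^\perp|-|T|$. The two sides are $\sum_yc(y^{-1})\psi_F(-sy)$ and $\sum_yc(y)\psi_F(-sy)$, summed over the nonzero $y\in F^-$. Fourier inversion gives \eqref{eq:inv}.

If $b=2$, take $\delta\in\F_{q^2}^*$ with $\delta^q=-\delta$. Then $y^\perp$ and $(y^{-1})^\perp$ are the mutually inverse points $\la\delta/y\ra$ and $\la\delta y\ra$.
\end{proof}

\begin{prop}\label{prop:Wbound}
Suppose that $b\ge3$ and that $T$ is a Galois orbit satisfying \eqref{eq:inv}. Then $q$ is even and $q+1\le bf$.
\end{prop}
\begin{proof}
The automorphism $x\mapsto x^{q^b}$ is trivial on $\PP(F^-)$, so $|T|\le bf$. Reducing \eqref{eq:inv} modulo $p$ gives
\[
\sum_{\la t\ra\in T}\Tr(t\lambda z)^{q-1}=\sum_{\la t\ra\in T}\Tr(t\lambda^{-1}z^{-1})^{q-1}\qquad(z\in F^*).
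\]
The left side is a combination of monomials $z^i$, $0<i<q^b-1$, where $i$ has base $q$ digit sum $q-1$. On the right the exponents are $q^b-1-i$, with digit sum $(b-1)(q-1)$. Since $b\ge3$, both sides vanish. Lemma \ref{lem:line} gives $q+1\le|T|\le bf$.

Suppose that $q$ is odd. If $b\le4$, then $q=3$, $b=4$ and $T$ is a line. By \eqref{eq:inv}, the two-dimensional space $Y=\{y:T\subseteq y^\perp\}\cup\{0\}$ is closed under inversion. Let $y,xy$ be a basis. The inverses of $y$, $xy$ and $(1+x)y$ are linearly dependent, so $x$ is quadratic over $\F_q$ and $Y=y\F_{q^2}$. Then $y^2\in\F_{q^2}$, so $y\in\F_{q^4}$. This contradicts $y^{q^4}=-y$.

If $b\ge5$, take $k=1$ to get a $|T|$-ovoid of $W(2b-1,q)$. By \cite[Theorem 13]{BKLP}, $|T|\ge(\sqrt{9+4q^b}-3)/(2q-2)$. Hence $q^{b/2}<bf(q-1)+\frac32<bfq$. But $bf\le q^{b/2-1}$ for $b\ge5$ and odd $q$.
\end{proof}

\subsection{The case $\cP=Q^+(2n+1,q)$}

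\begin{prop}\label{prop:crit}
A nonempty set $X$ is admissible if and only if, for all $v\in U$ and $s\in F^*$ with $\Tr s=v^{q+1}$,
\begin{equation}\label{eq:crit}
\sum_{\substack{u\ne0,\ t\\ (\la u\ra,t)\in X}}\psi\bigl(\Tr_{q^2/q}(uv^q)\bigr)K(u^{q+1}st)=q^b\bigl[v\ne0,\ (\la v\ra,s/v^{q+1})\in X\bigr]-(q-1)|X|.
\end{equation}
In particular, admissibility does not depend on $k$.
\end{prop}
\begin{proof}
By \eqref{eq:sphere}, $|\cM_X|=|X|q^{n-b}(q^n+1)$. A singular point $\la v+a\ra$ has $a\ne0$. By \eqref{eq:sphere} again, the condition \eqref{eq:char} at this point is \eqref{eq:crit} with $s=Q'(a)$. Every $s\ne0$ is a value of $Q'$. If $s=0$, then $v=0$ and both sides equal $-(q-1)|X|$.
\end{proof}

\begin{prop}\label{prop:T}
Suppose that $b\ge3$, that $T\subseteq F_1$ is a Galois orbit, and that $\PP(U)\times T$ is admissible. Then $(q,b)$ is small, or $b=3$, $q$ is even and $T=\{1\}$.
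\end{prop}
\begin{proof}
Let $T$ be an orbit of $S\le\Aut(F)$. Then $|T|$ divides $bf$.

\smallskip\noindent\emph{The case $b\ge5$.} Take $v=1$ and $s\in T$ in \eqref{eq:crit}. By \eqref{eq:sphere} applied to $U$,
\[
q^b=|T|(q^2-1)-\sum_{t\in T}\sum_{c\in\F_q^*}K_q(c)K(cst).
\]
By Cauchy--Schwarz, $\sum_c|K_q(c)|<(q-1)\sqrt q$. So
\[
q^b<|T|\bigl(q^2+2(q-1)q^{(b+1)/2}\bigr)\le2bfq^{(b+3)/2},
\]
and $(q,b)$ is small.

\smallskip\noindent\emph{A counting identity.} Now take $v=0$. We get $\sum_t\sum_{c\in\F_q^*}K(cst)=-(q-1)|T|$ whenever $s\ne0$ and $\Tr s=0$. Let $Z(t,s)$ be the number of $\la y\ra\in\PP(F)$ with $\Tr(sy)=\Tr(t/y)=0$, and put $\theta=(q^{b-2}-1)/(q-1)$. Then
\[
\sum_{c\in\F_q^*}K(cst)=\sum_{\la y\ra}\bigl(q[\Tr(sy)=0]-1\bigr)\bigl(q[\Tr(t/y)=0]-1\bigr)=q^2(Z(t,s)-\theta)-(q-1).
\]
Therefore
\begin{equation}\label{eq:Z}
\sum_{t\in T}Z(t,s)=\theta|T|\qquad(s\ne0,\ \Tr s=0).
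\end{equation}
Put $z=sy$. The involution $\la z\ra\mapsto\la st/z\ra$ acts on the points counted by $Z(t,s)$, so
\begin{equation}\label{eq:par}
Z(t,s)\equiv\#\{\la z\ra:\ \la z^2\ra=\la st\ra,\ \Tr z=0\}\pmod2.
\end{equation}

\smallskip\noindent\emph{The case $b=4$, $q$ odd.} Fix $t_0\in T$. Each $t/t_0$ with $t\in T$ is a square. So the set $A$ of points $\la a\ra$ with $\la t_0a^2\ra=\la t\ra$ for some $t\in T$ has size $2|T|$. These points lie off the nondegenerate quadric $\Tr(t_0x^2)=0$ of $\PG(3,q)$.

For a point $\la x\ra$ of the quadric, take $s=t_0x^2$. The points $\la z\ra$ with $\la z^2\ra=\la st\ra$ for some $t\in T$ are the points $\la t_0ax\ra$, $\la a\ra\in A$. As $\theta=q+1$ is even, \eqref{eq:Z} and \eqref{eq:par} show that $\la x\ra$ lies on an even number of the polar planes of the points of $A$. These planes meet the quadric in conics, and two of the conics share at most two points. Each conic is covered by the others. So $q+1\le2(2|T|-1)\le16f-2$, which gives $q\le27$.

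\smallskip\noindent\emph{The case $b=4$, $q$ even.} Now $\theta$ is odd and $Z(t,s)\equiv[\Tr(st)=0]$. So for each $s$ of trace zero, an even number of $t\in T$ have $\Tr(st)\ne0$. Since $\Tr(\F_q)=0$, the set $T$ maps into the plane $\PP(F/\F_q)$, and the lines of this plane are given by these $s$.

The fibres of this map have a common size, which is odd. Otherwise the involution $x\mapsto x^{q^2}$ would fix the image of some $t$. Comparing traces would give $t+t^{q^2}\in\F_q$, and so $\Tr t=0$. Thus Lemma \ref{lem:line} applies to the image of $T$. It gives $q+1\le4f$, so $q\le8$.

\smallskip\noindent\emph{The case $b=3$.} The equation $\Tr(ty^{q+q^2})=0$ defines a nonsingular conic $\cC_t$ of $\PP(F)$ that does not contain $\la1\ra$. The lines $L_s:\Tr(sy)=0$ with $\Tr s=0$ form the pencil $\cL$ through $\la1\ra$. Put $\phi_t(L)=|L\cap\cC_t|-1$. Then \eqref{eq:Z} says that
\begin{equation}\label{eq:phi}
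\sum_{\sigma\in S}\phi_{t^\sigma}(L)=0\qquad(L\in\cL).
\end{equation}
By \eqref{eq:par}, $L_s$ is tangent to $\cC_t$ if and only if $\Tr\sqrt{st}=0$. Here the root is taken in the group $F^*/\F_q^*$, which has odd order.

Write $S=S_2\times S'$ with $S_2$ a $2$-group and $|S'|$ odd. The fixed field of $S_2$ is $\F_{q_0^3}$, where $q=q_0^{|S_2|}$ and $q_0=p^{f_0}$. The order of $S'$ divides $3f_0$. Let $\cL_0$ consist of the $q_0+1$ lines $L_s\in\cL$ with $s\in\F_{q_0^3}$. They are fixed by $S_2$ and permuted by $S'$.

Since $\phi_{t^\sigma}(L^\sigma)=\phi_t(L)$, equation \eqref{eq:phi} shows that $\phi_t$ sums to zero on each $S'$-orbit in $\cL_0$. These orbits have odd size, and $\phi_t=\pm1$ on nontangent lines. Hence \emph{each $S'$-orbit in $\cL_0$ contains a tangent to $\cC_t$}.

Let $q$ be odd. There are at most two tangents in $\cL$, and $|\cL_0|$ is even. So there are exactly two orbits, and two tangents $L_{s_1},L_{s_2}\in\cL_0$. The equations $\Tr(\sqrt{s_i}\sqrt t)=0$ determine $\la t\ra$, so $S_2$ fixes $t$. We may therefore repeat the argument with $S=S'$, for which $q_0=q$. It gives $q+1\le2|S'|$, where $|S'|$ is an odd divisor of $3f$. Hence $q\in\{3,5\}$.

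Let $q$ be even and $T\ne\{1\}$. Then $t\notin\F_q$, so $\cL$ contains exactly one tangent, given by $\Tr s=\Tr(st)=0$. Thus $S'$ is transitive on $\cL_0$, and $q_0+1$ divides $3f_0$. So $q_0\in\{2,8\}$, and $S'$ is regular on $\cL_0$.

Choose a basis $1,y_0,y_1$ of $\F_{q_0^3}$ over $\F_{q_0}$ such that $\la1,y_0\ra$ is the tangent. Put $L(x)=\la1,y_1+xy_0\ra$ for $x\in\F_q$. The equation of $\cC_t$ at $c+y_1+xy_0$ has the form $c^2+\gamma c+g(x)=0$, with $\gamma\ne0$ constant and $\deg g\le2$. Hence
\[
\phi_t(L(x))=\psi(g(x)/\gamma^2)=\psi(\alpha x+\beta)
\]
for some $\alpha,\beta\in\F_q$. The sum over $x\in\F_{q_0}$ vanishes, so $\alpha_0=\Tr_{q/q_0}(\alpha)\ne0$. Moreover,
\[
\prod_{\sigma\in S_2}\phi_{t^\sigma}(L(x))=\prod_{\sigma\in S_2}\psi(\alpha^\sigma x+\beta)=\pm\psi(\alpha_0x).
\]
The same holds for each $S'$-conjugate of $t$, with its own coordinate on $\cL$. Thus $\prod_{\sigma\in S}\phi_{t^\sigma}=\pm\psi(R)$ on $\cL\setminus\cL_0$. Here $R$ is a rational function on $\cL\cong\PG(1,q)$ with a simple pole at each element of $\cL_0$ and no other poles.

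On $\cL\setminus\cL_0$ the factors are $|S|$ signs with sum zero, by \eqref{eq:phi}. So their product is constant. The curve $Y^2+Y=R$ has genus $q_0$, and the Hasse--Weil bound gives $q-q_0\le2q_0\sqrt q$. As $q=q_0^{|S_2|}$, we get $q\in\{2,4,16,8,64\}$.
\end{proof}

\subsection{The case $\cP=Q^+(7,q)$, $q$ even}\label{sec:Q7}

Use the notation of Example \ref{ex:3}(3), and put $\Lambda=\cM_{\PP(U)\times\{1\}}$. Normalizing $u^{q+1}=1$ identifies $\Lambda$ with the group $C_{q+1}\times C_{q^3+1}$. Two elements of $\Lambda$ are perpendicular if and only if their quotient is a zero of
\[
\varphi(u,w)=u+u^{-1}+\sum_{j=0}^2(w_j+w_j^{-1}),\qquad w_j=w^{q^{2j}}.
\]
Expanding shows that
\[
\varphi(N(w),w)=(1+w_0w_1)(1+w_1w_2)(1+w_2w_0)/N(w).
\]
This vanishes only for $w=1$, since $\gcd(q^2+1,q^3+1)=1$. So each $\cO_\zeta$ is an ovoid, and $\Lambda$ is a $(q+1)$-ovoid. Parts (1) and (2) of Example \ref{ex:3} now follow from Proposition \ref{prop:crit}.

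Let $\cO'_\zeta$ be the image of $\cO_\zeta$ under the isometry $(u,w)\mapsto(u^q,w)$. On $\Lambda$, the group $\Gamma_3$ is generated by this isometry and the maps $(u,w)\mapsto(au^\sigma,cw^\sigma)$ with $(a,c)\in\Lambda$ and $\sigma\in\Aut(\F_{q^6})$. Such a map sends $\cO_\zeta$ to $\cO_{a\zeta^\sigma/N(c)}$. This proves part (3).

\begin{prop}\label{prop:Q7}
If $q>64$, then every $m$-ovoid $\cM\subseteq\Lambda$ is a union of sets $\cO_\zeta$ or a union of sets $\cO'_\zeta$.
\end{prop}
\begin{proof}
Let $\chi(u,w)=\alpha(u)\beta(w)$ be a nontrivial character of $\Lambda$ whose sum over $\cM$ is nonzero. We show that $\chi$ is a function of $uN(w)$ or of $u/N(w)$.

Each coset of $D^\pm=\{(z^{\pm1},z):z\in C_{q+1}\}$ is a totally singular line. A generator through this line has no other point in $\Lambda$, so the line has $m$ points in $\cM$. Hence $\chi$ is nontrivial on both $D^+$ and $D^-$.

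The Fourier transform of \eqref{eq:perp} on $\Lambda$ gives $\sum_{\varphi(z)=0}\chi(z)=-q^2$. Equivalently,
\begin{equation}\label{eq:q3}
\sum_{c\in\F_q^*}\sum_{z\in\Lambda}\chi(z)\psi(c\varphi(z))=-q^3.
\end{equation}

We estimate this sum cohomologically. For a multiplicative character $\xi$ in characteristic two, consider the sum $-\sum_x\xi(x)\psi(c(x+x^{-1}))$. It is the trace function of the pullback $\mathcal K_\xi$ of the Kloosterman sheaf $\mathrm{Kl}(\psi;\xi^{1/2},\xi^{-1/2})$ under the Frobenius map $c\mapsto c^2$. By \cite[Chapters 4 and 7]{Katz}, $\mathcal K_\xi$ is lisse of rank $2$ and pure of weight $1$ on $\mathbb G_m$. It has slopes $\frac12$ at $\infty$, and is tame at $0$ with characters $\xi,\xi^{-1}$.

The group $\Lambda$ is the group of rational points of a four-dimensional torus over $\F_q$. This torus splits over $\F_{q^6}$, with coordinates $u,w_0,w_1,w_2$. Composing $\chi$ with the norm map gives four characters of $\F_{q^6}^*$. With $y=x^{1-q^3}$, they are
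\[
\xi_0(x)=\alpha(N(y)),\qquad \xi_1(x)=\beta(y),\qquad \xi_2(x)=\beta(y^{q^2}),\qquad \xi_3(x)=\beta(y^{q^4}).
\]
By the K\"unneth formula, the inner sum in \eqref{eq:q3} is the trace function of a sheaf $\mathcal F$ on $\mathbb G_m/\F_q$ that becomes $\bigotimes_j\mathcal K_{\xi_j}$ over $\F_{q^6}$. So $\mathcal F$ is lisse of rank $16$ and weight $4$. It is tame at $0$ and has Swan conductor at most $8$ at $\infty$.

Suppose that no product $\prod_j\xi_j^{\pm1}$ is trivial. Then $\mathcal F$ has no inertia coinvariants at $0$, so $H^2_c=0$. The Euler--Poincar\'e formula gives $\dim H^1_c\le8$. By Deligne's theorem \cite{Del}, the sum \eqref{eq:q3} has absolute value at most $8q^{5/2}$. This is less than $q^3$, a contradiction.

Hence $\alpha(N(y))^{\pm1}\beta(y^{\pm1\pm q^2\pm q^4})=1$ on $C_{q^3+1}$ for some choice of signs. The last three signs are not all equal, since $\chi$ is nontrivial on $D^\pm$. So $\beta^2$ factors through $N$. As $\beta$ has odd order, $\beta=\gamma\circ N$ for a character $\gamma$ of $C_{q+1}$. The relation then reads $\alpha=\gamma^{\pm1}$, as required.

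The characteristic function of $\cM$ therefore has the form $f_1(u/N(w))+f_2(uN(w))$. The two arguments range independently over $C_{q+1}$, because $q+1$ is odd. A sum of two nonconstant functions of independent variables takes at least three values. So $f_1$ or $f_2$ is constant.
\end{proof}

\subsection{The case $\cP=Q(2n,q)$, $q$ odd}

We realize $Q(2n,q)$ on the hyperplane $\F_q\oplus E$ of the hyperbolic model. Let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$. Fix $\delta\in\F_{q^2}^*$ with $\delta^q=-\delta$, and put $\epsilon(y)=\eta(\delta^2y^2-\frac14)$. Then $\epsilon$ has no zeros on $\F_q$, and $\sum_y\epsilon(y)=1$. The next lemma is in the spirit of Ball's congruence for ovoids of $Q(4,q)$ \cite{Ball}.

\begin{lemma}\label{lem:modp}
Let $n=b=2$. Give the points of $Q(4,q)$ integer weights such that the points of $E$ have weight $0$ and each line has weight $m$. Let $\omega(x)$ be the total weight of the points $\la1+w\ra$ with $Q'(w)=\frac12+x\delta$. Put $\Psi(y)=\sum_{x\in\F_q}\omega(x)\eta(x-y)$. Then $\Psi(y)=0$ whenever $\epsilon(y)=1$. Moreover, $p$ divides $m$ and every value of $\Psi$.
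\end{lemma}
\begin{proof}
Suppose that $\epsilon(y)=1$, and put $t_0=\frac12+y\delta$. The norm of $t_0\delta$ is $\delta^2(\delta^2y^2-\frac14)$, so $-t_0\delta$ is a nonsquare of $\F_{q^2}$. Hence $E$ has an orthogonal $F$-basis $w_0,w_1$ with $Q'(w_0)=t_0$ and $Q'(w_1)=\delta$. The line $\la1+w_0,w_1\ra$ is totally singular, and $Q'(w_0+cw_1)=\frac12+(y+c^2)\delta$.

The group $C_{q^2+1}$ is regular on each nonzero level set of $Q'$. Summing over the images of the line gives
\[
m(q^2+1)=\sum_x\omega(x)\bigl(1+\eta(x-y)\bigr).
\]
The total weight is also $m(q^2+1)$, so $\Psi(y)=0$.

The polynomial $\sum_x\omega(x)(x-Y)^{(q-1)/2}$ over $\F_q$ thus has $(q+1)/2$ roots, and so is zero. Its values are those of $\Psi$ modulo $p$. Its leading coefficient is $\pm m$.
\end{proof}

\begin{prop}\label{prop:par}
If $q$ is odd, $b\ge2$ and $T\subseteq F_1$ is a Galois orbit, then $\{\la1\ra\}\times T$ is not admissible.
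\end{prop}
\begin{proof}
Suppose otherwise, and take $k=1$. We obtain a $|T|$-ovoid of $Q(2b,q)$ disjoint from $E$. Let $R\subset E$ be totally singular of dimension $b-2$. Projecting the points of the $|T|$-ovoid in $R^\perp$ to $R^\perp/R$ gives weights as in Lemma \ref{lem:modp}. So $p$ divides $|T|$, and $|T|$ divides $bf$.

\smallskip\noindent\emph{The case $b\ge4$.} Equation \eqref{eq:crit} with $v=1$ and $s\in T$ gives
\[
q^b\le bf(q-1)(2q^{b/2}+1).
\]
Hence $q^{b/2-1}<2bf$, and so $q<8f$. Then $q\in\{3,5,7,9\}$ and $p\mid b$. This leaves only $(q,b)=(3,6)$, for which the displayed inequality reads $729\le660$.

\smallskip\noindent\emph{The case $b=3$.} The set $\PP(U)\times T$ is also admissible, being a disjoint union of images of $\{\la1\ra\}\times T$ under $\Gamma_3$. So $q\le5$ by Proposition \ref{prop:T}, and hence $q=|T|=3$. Equation \eqref{eq:crit} with $v=0$ and $s=1$ gives $K(t)=-1$ for $t\in T$. So $\Tr(y+t/y)$ takes each nonzero value $9$ times on $F^*$, and $\sum_y\Tr(y+t/y)^2=0$. Expanding the square shows that this sum is $-2\Tr t\ne0$, a contradiction.

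\smallskip\noindent\emph{The case $b=2$.} Write $T=\frac12+A\delta$ with $A\subseteq\F_q$, and put $\Psi(y)=\sum_{x\in A}\eta(x-y)$. Then $\sum_y\Psi(y)^2=|A|(q-|A|)$. By Lemma \ref{lem:modp}, $\sum_y\epsilon(y)\Psi(y)^2=-|A|(q-|A|)$.

Expand the last sum over pairs $x,x'\in A$. A diagonal term is $1-\epsilon(x)\ge0$. Any other term is the quadratic character sum of a squarefree quartic with nonsquare leading coefficient. It is at least $1-2\sqrt q$, by Hasse's bound. Therefore
\[
q-1\le2\sqrt q\,(|A|-1).
\]
Since $p$ divides $|A|$ and $|A|$ divides $2f$, this forces $q=27$ and $|A|=6$.

In that case take $\delta^2=-1$. The set $A$ is invariant under $x\mapsto-x^3$, and hence under $x\mapsto x^3$. The values of $\Psi$ are multiples of $3$. By parity they are $\pm3$ on $A$, and $0$ or $\pm6$ elsewhere. As $\sum_y\Psi(y)^2=126$, exactly two elements $y$ have $|\Psi(y)|=6$. Cubing has order $3$ and permutes them, so both lie in $\F_3$. But $\epsilon(\pm1)=1$, so $\Psi(\pm1)=0$, a contradiction.
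\end{proof}

\section{Proof of the main results, I}\label{sec:I}

This section proves Theorem \ref{thm:W}. If $k\ge3$, then $\SU_k(q^b)$ is transitive on the nonzero vectors with any given value of $h(x,x)$. So, for any $k$, the set $\cM$ contains no point with $h(x,x)=0$, and
\[
T=\{\la h(x,x)\ra:\la x\ra\in\cM\}
\]
is a Galois orbit. By Lemma \ref{lem:avg}, applied to the linear part of $\Gamma^\#$, the set $\cN_T$ is an $m'$-ovoid. It equals $\cM$ when $k\ge3$. For $b\ge3$, Proposition \ref{prop:Wbound} gives (b).

Let $b=2$. By Proposition \ref{prop:Wcrit}, $T=T^{-1}$. We determine the Galois orbits with this property, and show that $\cM=\cN_T$ also for $k=1$.

\subsection{The case $q$ odd}

The set $\PP(F^-)$ consists of the elements of $\F_{q^4}^*/\F_q^*$ whose order divides $2(q+1)$ but not $q+1$. Let $r$ be the order of an element of $T$. Then $4\mid r$, and $r\mid p^i+1$ for some $i$. So $p\equiv3\pmod4$ and $i$ is odd.

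If $f$ were odd, then $p^i+1$ and $q+1$ would have the same $2$-part. This is smaller than the $2$-part of $r$. So $f$ is even, and the $2$-part of $r$ is $4$. Modulo an odd prime factor of $r$, the number $p^{if}$ would be both $(-1)^f=1$ and $(-1)^i=-1$. Hence $r=4$, and $T$ is as in Example \ref{ex:W}(2). Conversely, that set lies in $\PP(F^-)$, is closed under inversion, and is an orbit of $x\mapsto x^p$.

For $k=1$, the set $\cN_T$ is a $2$-ovoid. Since $W(3,q)$ has no ovoid for odd $q$ \cite{Thas}, we get $\cM=\cN_T$.

\subsection{The case $q$ even}

Here $F^-=\F_{q^2}$, and $x\mapsto x^q$ acts on $\PP(\F_{q^2})$ as inversion. So the Galois orbits with $T=T^{-1}$ are the orbits of the groups that contain this map. They are the sets in Example \ref{ex:W}(1).

Let $k=1$ and $h(x,y)=xy^{q^2}$. Identify the points with $C_{q+1}\times C_{q^2+1}$. The elements of $H$ act as
\[
(a,z)\mapsto(a^\sigma,cz^\sigma),\qquad c\in C_{q^2+1}.
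\]
Those with $\sigma=1$ form a subgroup $C'$ of $C_{q^2+1}$. If $C'=C_{q^2+1}$, then $\cM=\cN_T$.

Otherwise let $\ell$ be a prime dividing the index of $C'$. Each set $C_{q+1}\times\{z\}$ is a totally isotropic line, and so meets $\cM$. Hence $H$ is transitive on the second coordinate. It acts on the quotient of $C_{q^2+1}$ of order $\ell$ through its cyclic group of field automorphisms. A generator $x\mapsto x^{2^j}$ of that group therefore gives a transitive affine map $z\mapsto2^jz+c$ of $\mathbb Z/\ell$. This map has no fixed point, so $2^j\equiv1\pmod\ell$.

But $q^2\equiv-1\pmod\ell$. So the cyclic group does not contain $x\mapsto x^{q^2}$, the only involution of $\Aut(\F_{q^4})$. Thus $|T|$ is odd. As $T=T^{-1}$ lies in a group of odd order, it contains $\la1\ra$, and so $T=\{\la1\ra\}$. Then $\cN_T$ is an ovoid, and again $\cM=\cN_T$. This proves Theorem \ref{thm:W} and the claims of Example \ref{ex:W}.

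\section{Proof of the main results, II}\label{sec:II}

Suppose that $q^n\notin\cE$. Let $\cM$ be an $m$-ovoid of $Q(2n,q)$, $H(n,q^2)$ or $\cP=Q^+(2n+1,q)$, and let $H$ be a reducible group of semisimilarities that contains the scalars and is transitive on $\cM$. Take $g\in H$ of prime order dividing $\Phi$. It is an isometry. The ambient space is the orthogonal sum of the fixed space of $g$ and an elliptic $\F_q$-space $E$ of dimension $2n$, on which $g$ is irreducible. Every $g$-invariant subspace contains $E$ or is perpendicular to it.

\subsection{The hyperbolic case}

Here the fixed space $U$ of $g$ is an anisotropic plane. So $H$ fixes $U$ or a point $\la v\ra$ of $U$.

\medskip\noindent\emph{(I) The group $H$ fixes $U$.} If $\cM\subseteq E$, we are in case (a) of Theorem \ref{thm:Qplus}. Otherwise $\cM$ is disjoint from $E$. Apply Lemma \ref{lem:struct} to the group induced on $E$. This puts us in the hyperbolic model, with $H\le\Gamma_b$. The group $H^{(\infty)}$ is trivial on $U$, so $\cM$ has the form $\cM_X$ if $b<n$. Thus $\cM$ has degree $b$.

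If $b=1$, then $\cM$ is in Example \ref{ex:1}. If $b=2$, we are in case (c). If $(q,b)$ is small, we are in case (d). So let $b\ge3$, with $(q,b)$ not small.

The values $Q'(w)/u^{q+1}$ on $\cM$ form a Galois orbit $T$. The elements of $\Gamma_b$ that are $F$-linear on $E$ form a group whose orbits off $E$ are the sets $\cM_{\PP(U)\times\{t\}}$. By Lemma \ref{lem:avg}, $\PP(U)\times T$ is admissible. By Proposition \ref{prop:T}, $b=3$, $q$ is even and $T=\{1\}$. As $(q,3)$ is not small, $q>64$.

If $n=3$, then by Proposition \ref{prop:Q7} we may assume that $\cM=\bigcup_{\zeta\in Y}\cO_\zeta$. Unless $\cM=\Lambda$, it is not a union of sets $\cO'_\zeta$, so $H$ preserves the family $\{\cO_\zeta\}$. By the description of $\Gamma_3$ in Section \ref{sec:Q7}, $\cM$ is in Example \ref{ex:3}(3).

If $n>3$, then $\cM=\cM_X$ with $X=Y\times\{1\}$. By Proposition \ref{prop:crit}, $X$ also defines an $m'$-ovoid inside $\Lambda$. This contains some $\cO_\zeta$ or $\cO'_\zeta$, and each of these sets projects onto all of $\PP(U)$. So $Y=\PP(U)$, and $\cM$ is in Example \ref{ex:3}(1).

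\medskip\noindent\emph{(II) The group $H$ fixes $\la v\ra$ but not $U$.} We may assume that $\cM$ is disjoint from $v^\perp$. We show that $\cM=\cP\setminus v^\perp$. Put $G=H\cap\GL(V)$ and $J=H^{(\infty)}$, and let $r_v$ be the reflection in $v$.

The orbits of $\la r_v\ra$ on $\cP\setminus v^\perp$ have size two. They correspond to the hyperbolic lines through $\la v\ra$, and so to the hyperbolic hyperplanes of $v^\perp$. We claim that $J$ is transitive on these hyperplanes.

Let $q$ be odd. If $G$ were reducible on $v^\perp$, then $E$ would be its only invariant subspace of dimension $2n$ in $v^\perp$, and $H$ would fix $U$. So $J$ is as in Theorem \ref{thm:BP}(2). Each of those groups is transitive on the hyperbolic hyperplanes, by Witt's theorem and \cite[Theorem 7.1]{GGP}.

Let $q$ be even. Apply Theorem \ref{thm:BP}(1) to the action of $G$ on the symplectic space $\bar E=v^\perp/\la v\ra$. The kernel of this action lies in $\la r_v\ra$. The complements to $\la v\ra$ in $v^\perp$ correspond to the quadratic forms on $\bar E$ that polarize to the symplectic form.

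In the case $\GamL_1(q^{2n})$, the group $H$ normalizes $\la g\ra$. In the cases $\Omega^-$ and $\SU$, the group $J$ contains $g$ and fixes a complement, which must be $E$. In all three cases $H$ would fix $E$. So $J$ induces $\Sp_{2k}(q^b)$, $G_2(q^b)$ or $\Sz(q^b)$ on $\bar E$. Each of these is transitive on the hyperbolic $F$-quadratic forms with the given polar form \cite{LPS}. The trace maps these forms bijectively onto the corresponding hyperbolic $\F_q$-forms. This proves the claim.

Suppose that $\cM\ne\cP\setminus v^\perp$. Then $J$ has two orbits on $\cP\setminus v^\perp$. They are interchanged by $r_v$, and one of them is $\cM$. Since $\cP\setminus v^\perp$ is a $q^n$-ovoid, both orbits are $\frac12q^n$-ovoids, and so $q$ is even. Also $q^b>2$, since otherwise $J=\Omega(V)_v$, which has a single orbit on $\cP\setminus v^\perp$.

Let $\ell$ be a prime dividing $q^b-1$. A split torus of $J$ contains an element $d$ of order $\ell$ that fixes a generator of $\bar E$ and fixes no nonzero vector of $\bar E$. For $G_2(q^b)$ take $\mathrm{diag}(a,a,a^{-2})\in\mathrm{SL}_3(q^b)$; in the other two groups the standard diagonal elements serve.

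The generator of $\bar E$ lifts to a generator of the parabolic section $v^\perp$, which lies in two generators of $\cP$. Having odd order, $d$ fixes each of these. Let $\Pi$ be one of them. By Maschke's theorem, $d$ fixes exactly one point of $\Pi\setminus v^\perp$. The $J$-orbit not containing this point meets $\Pi$ in a multiple of $\ell$ points. So the odd prime $\ell$ divides $\frac12q^n$, a contradiction. This proves Theorem \ref{thm:Qplus}.

\subsection{The parabolic case}

Here $H$ fixes $E$ and the point $E^\perp$. Scale the form so that it represents $-1$ on $E^\perp$. By Lemma \ref{lem:struct}, the ambient space is the hyperplane $\F_q\oplus E$ of a hyperbolic model, and $H$ normalizes $F$. Suppose that $\cM\not\subseteq E$. Then $T=\{Q'(w):\la1+w\ra\in\cM\}$ is a Galois orbit, by Lemma \ref{lem:struct}(2).

By Lemma \ref{lem:avg}, applied to the isometry group of $Q'$, the set $\{\la1\ra\}\times T$ is admissible. So $b=1$ by Proposition \ref{prop:par}. By Lemma \ref{lem:struct}(3), $\cM$ is the complement of $E$. This proves Theorem \ref{thm:Q}.

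\subsection{The Hermitian case}

Here the fixed space $U$ of $g$ is one-dimensional over $\F_{q^2}$, so $H$ fixes it. As $H$ contains the scalars, it is transitive on the field reduction $\widetilde\cM$ of $\cM$. This is an $m(q+1)$-ovoid of $Q^+(2n+1,q)$, and case (I) applies to it.

So $\cM\subseteq E$, or $\widetilde\cM$ has degree $b$ for an odd $b$. If $b=1$, then $\cM$ is the complement of $E$, since the scalars are transitive on $\PP(U)$. If $b\ge3$ and $(q,b)$ is not small, then $b=3$, $q$ is even and $\widetilde\cM\subseteq\cM_{\PP(U)\times\{1\}}$. Equality holds for $n>3$ by case (I), and for $n=3$ by comparing parameters.

Both $F$ and the scalars lie in the field $\F_q[g]$ acting on $E$. So the formula for $Q'$ in the proof of Lemma \ref{lem:struct} shows that $Q'$ comes from a Hermitian form over $\F_{q^6}$. Thus $\cM$ is in Example \ref{ex:3}(2). This proves Theorem \ref{thm:H}.

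\section{Concluding Remarks}\label{sec:end}

We have settled the symplectic cases left open in \cite{FLT} and extended the classification to reducible groups. Two problems remain.

\begin{enumerate}
\item[(1)] We have not enumerated the $m$-ovoids of degree two, and the answer depends on the arithmetic of curves. Let $q$ be odd, and let $y\in\F_{q^4}$ have minimal polynomial $g$ of degree four over $\F_q$. Consider the orbit of the line $\la1,y\ra$ under the subgroup of index two in the Singer group. It covers the points of $\PG(3,q)$ uniformly if and only if the line has equally many square and nonsquare points. This says that $1+\sum_{c\in\F_q}\eta(g(c))=0$. Equivalently, the genus one curve $Y^2=g(X)$ has exactly $q+1$ points. By Example \ref{ex:2}, each such supersingular curve gives a transitive $\frac12(q+1)q^{n-2}$-ovoid of $Q^+(2n+1,q)$ for every even $n$.
\item[(2)] It would be good to work out the finitely many cases of Remark \ref{rem:scope}(3). For a small pair, one has to test \eqref{eq:crit} on the orbits of the subgroups of a metacyclic-by-small group acting on $\PP(U)\times F_1$, and to examine the single space $Q^+(2b+1,q)$. Every admissible orbit gives transitive $m$-ovoids in infinitely many ranks.
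\end{enumerate}

\end{document}
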